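\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Pf}{P_f}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{A Direct Proof of the Polymatroid Prophet Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gambler is shown independent, non-negative random weights one at a time, and must decide on the spot how much of each element to take. The amounts must form a point of a given polymatroid. D\"utting and Kleinberg (2013) proved that the gambler can collect half the expected value of a prophet who knows all the weights, even when an adversary chooses the order adaptively. Their proof splits each element into unit copies and extends the matroid prophet inequality to the correlated weights that result.

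This note gives a short, self-contained proof that never leaves the polymatroid. We express the value of the unused capacity through the slack in the constraints. The theorem then follows from one uncrossing step and two telescoping sums. The proof covers real-valued submodular functions, and it gives integral amounts for integer-valued ones.
\end{abstract}

\section{Introduction}\label{sec:intro}

A prophet inequality limits what a decision maker loses by having to act before all of a random input is known. The first such inequality is due to \citet{KrSu77,KrSu78}. For independent, non-negative weights $w_1,\dots,w_n$ with finite means, some stopping rule $\tau$ achieves
\[
  \E[w_\tau] \ge \frac12 \cdot \E[\max_i w_i],
\]
and the constant cannot be improved. \citet{KlWe12} obtained the same constant for choosing an independent set of a matroid.

\citet{DuKl13} carried the bound over to polymatroids. Here the algorithm picks an amount $z_i$ on seeing $w_i$, and the vector $z$ must lie in the polymatroid $\Pf$ of a submodular function $f$. For rational-valued $f$ they give a deterministic algorithm with
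\[
  \E[w \cdot z] \ge \frac12 \cdot \E\Big[\max_{y \in \Pf} w \cdot y\Big],
\]
even if the order of the elements is adapted to the weights revealed so far.

\paragraph{Our Contribution}
We give a simpler proof of this theorem, for all real-valued $f$. Let $g(x)$ be the expected value that a prophet could still add to a feasible vector $x$. The algorithm charges for each amount half the decrease in $g$ that it causes, and takes the most profitable amount. For integer-valued $f$ this is essentially the algorithm of \cite{DuKl13}. What we simplify is the analysis.

The proof in \cite{DuKl13} first builds a matroid out of unit copies of the elements. The threshold for a later copy then depends on the weight of that copy. To repair this, the proof introduces surrogate thresholds, determines their structure, and bounds their sum using matroid automorphisms and a submodularity lemma from \cite{KlWe12}.

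All of these steps can be dropped. The price of a whole amount is fixed before the weight is seen, so there is no dependence to repair. The one structural fact we need is that prices rise as capacity is used up. We get it by writing $g$ as an average of functions $x \mapsto \min_{T \supseteq S} (f(T) - x(T))$, for each of which it is a two-line calculation. The complete proof is in Section~\ref{sec:alg} and relies on no outside result.

\paragraph{Related Work}
Several ingredients come from earlier work. Charging half the loss in expected residual value, and splitting the reward into payments and surplus, are ideas of \citet{KlWe12}. They also prove the matroid case of Lemma~\ref{lem:rise}. Lemma~\ref{lem:levels} is the greedy theorem of \citet{Ed70}, applied to the unused capacity. The uncrossing in Lemma~\ref{lem:rise} is the argument by which \citet{To78} shows that partial minimization preserves submodularity.

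The closest later work is the balanced-price framework of \citet{DFKL17}. It prices whole outcomes, as we do, and our inequality~\eqref{eq:cheap} is their second balance condition. They treat matroids in which an agent controls several elements. Together with the reduction of \cite{DuKl13}, this offers another route to polymatroids, which consists of the reduction, a proof of balance for matroids, and their extension theorem. \citet{BPV26} give a linear programming argument for a fixed order and finitely supported weights. It proceeds through a sequence of auxiliary programs and allows $f$ to be real-valued and to depend on the weights. The conference version \cite{DuKl15} of \cite{DuKl13} allows concave rewards, which we do not consider.

For matroids there are further proofs. \citet{ABHHMS26} give a randomized algorithm for a fixed order that needs only one sample per element. The proofs in \cite{LeSi18,KaPa26,MNV26} compare the algorithm to the ex-ante relaxation, in which the joint constraints need only hold in expectation. That benchmark is too large for polymatroids. Take $k^2$ elements, let $f(S) = k-1+|S|$ for $S \neq \emptyset$, and let $w_i$ be $1$ with probability $1/k$ and $0$ otherwise. The amounts $z_i = k w_i \le f(\{i\})$ are feasible in expectation and earn $k^2$, whereas the prophet earns less than $2k$.

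\section{Preliminaries}\label{sec:prelims}

\paragraph{Bayesian Online Selection Problems}
Each element $i$ of the ground set $\U = \{1,\dots,n\}$ has a weight $w_i \ge 0$. The weights are independent, with known distributions and finite means. When $i$ arrives, the algorithm learns $w_i$ and irrevocably fixes an amount $z_i \ge 0$. The order is chosen by an \emph{online weight-adaptive adversary}, which names the next element knowing everything revealed so far but none of the remaining weights. It may toss coins that are independent of the weights. Whatever happens before $w_i$ is revealed is thus determined by the other weights and the coins, and is independent of $w_i$.

\paragraph{Notation}
We write $x(S) = \sum_{i \in S} x_i$, denote the $i$th unit vector by $e_i$, and compare vectors coordinatewise.

\paragraph{Polymatroids}
Let $f : 2^\U \to \reals_+$ be \emph{submodular}, that is, $f(A \cap B) + f(A \cup B) \le f(A) + f(B)$ for all $A,B \subseteq \U$. The feasible vectors and the prophet's value are
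\[
  \Pf = \{x \in \reals_+^\U : x(T) \le f(T) \text{ for all } T \subseteq \U\},
  \qquad
  \OPT = \E\Big[\max_{y \in \Pf} w \cdot y\Big].
\]
Lowering $f(\emptyset)$ to $0$ preserves both submodularity and $\Pf$, so we assume $f(\emptyset) = 0$. We do not need $f$ to be monotone.

For $x \in \Pf$, the \emph{slack} $T \mapsto f(T) - x(T)$ is non-negative and submodular. A set with zero slack is \emph{tight} for $x$. A union of tight sets is tight, because the slacks of $A \cap B$ and $A \cup B$ add up to at most those of $A$ and $B$.

\section{Algorithm for Polymatroids}\label{sec:alg}

We first find a formula for the value of the unused capacity. We then describe the algorithm, state a lower bound on its surplus, and deduce the prophet inequality. The surplus bound is proved in Section~\ref{sec:proof}.

\subsection{Residual Values}

\begin{definition}
The \emph{residual value} of $x \in \Pf$ and its expectation are
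\[
  R(w,x) = \max\{w \cdot y : y \ge 0,\ x+y \in \Pf\},
  \qquad
  g(x) = \E[R(w,x)].
\]
\end{definition}

The function $g$ is deterministic, non-negative and non-increasing, and $g(0) = \OPT$.

\begin{lemma}\label{lem:levels}
Let $S_t = \{i : w_i > t\}$ and $r_S(x) = \min_{T \supseteq S} \big(f(T) - x(T)\big)$. For every $x \in \Pf$,
\[
  R(w,x) = \int_0^\infty r_{S_t}(x)\,dt.
\]
If $f$ and $x$ are integral, then $R(w,x)$ is attained by an integral $y$.
\end{lemma}

\begin{proof}
Let $y \ge 0$ and $x+y \in \Pf$. We have $w \cdot y = \int_0^\infty y(S_t)\,dt$. Also $y(S_t) \le r_{S_t}(x)$, since $y(S_t) \le y(T) \le f(T) - x(T)$ for all $T \supseteq S_t$. So it suffices to find one $y$ with $y(S_t) = r_{S_t}(x)$ for all $t$.

Start from $y = 0$ and, in order of decreasing weight, raise each coordinate as far as $x+y \in \Pf$ allows. Consider the moment when exactly the elements of $S_t$ have been handled. Each of them lies in a set that is tight for $x+y$, and the union $T \supseteq S_t$ of these sets is tight. As $y$ is still zero outside $S_t$, we get $y(S_t) = y(T) = f(T) - x(T) \ge r_{S_t}(x)$. Later steps do not change $y(S_t)$. Finally, each coordinate is raised by the slack of some set, so $y$ is integral if $f$ and $x$ are.
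\end{proof}

The integrand is $1$-Lipschitz in $x$ for the $\ell_1$ norm and vanishes for $t \ge \max_i w_i$. Hence $g$ is continuous.

\subsection{Prices and Surplus}

The \emph{state} of the algorithm is the vector $x \in \Pf$ of amounts taken so far, initially $0$. An amount $a \ge 0$ of element $i$ is \emph{available} at $x$ if $x + a e_i \in \Pf$, and its \emph{price} is then
\[
  p_i(a \mid x) = \frac12 \cdot \big(g(x) - g(x + a e_i)\big).
\]
When $i$ arrives in state $x$, the algorithm takes the smallest available amount that maximizes $w_i a - p_i(a \mid x)$. Such an amount exists because $g$ is continuous. The resulting \emph{surplus} and its expectation are
\[
  u_i(x,w_i) = \max_{a \text{ available}} \big(w_i a - p_i(a \mid x)\big),
  \qquad
  \bar u_i(x) = \E[u_i(x,w_i)].
\]
For integer-valued $f$ there is also an \emph{integral variant}, in which all amounts and states are required to be integral. The next two results hold for both versions.

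\begin{proposition}\label{pro:surplus}
Let $x, x^1,\dots,x^n$ be fixed states with $x^i \le x$ for all $i$. Then
\[
  \sum_{i=1}^n \bar u_i(x^i) \ge \frac12 \cdot g(x).
\]
\end{proposition}

For a single choice and $x = 0$, this is the familiar bound $\sum_i \E[\max\{w_i - \OPT/2,\,0\}] \ge \OPT/2$.

\subsection{A Prophet Inequality for Polymatroids}

\begin{theorem}\label{thm:main}
For every submodular $f : 2^\U \to \reals_+$ and every online weight-adaptive adversary, the deterministic algorithm above selects a vector $z \in \Pf$ with
\[
  \E[w \cdot z] \ge \frac12 \cdot \OPT.
\]
\end{theorem}

\begin{proof}
The algorithm takes only available amounts, so $z \in \Pf$. Let $z^i \le z$ be the state in which $i$ arrives. Then $w_i z_i = p_i(z_i \mid z^i) + u_i(z^i,w_i)$. Summed in order of arrival, the prices telescope, which gives
\[
  w \cdot z = \frac12 \cdot \big(\OPT - g(z)\big) + \sum_{i=1}^n u_i(z^i,w_i).
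\]
Since $z^i$ is independent of $w_i$, we have $\E[u_i(z^i,w_i)] = \E[\bar u_i(z^i)]$. Therefore
\[
  \E[w \cdot z] = \frac12 \cdot \OPT + \E\Big[\sum_{i=1}^n \bar u_i(z^i) - \frac12 \cdot g(z)\Big].
\]
By Proposition~\ref{pro:surplus}, the expression in the last bracket is non-negative for every realization of $z, z^1,\dots,z^n$.
\end{proof}

\subsection{Proof of the Surplus Bound}\label{sec:proof}

We show first that prices rise with the state.

\begin{lemma}\label{lem:rise}
If $0 \le x \le x'$ and $a$ is available for $i$ at $x'$, then $a$ is available at $x$ and $p_i(a \mid x) \le p_i(a \mid x')$.
\end{lemma}

\begin{proof}
Availability holds because $\Pf$ is downward closed. Put $b = x' - x$ and $d = a e_i$. The claim about prices reads $g(x) + g(x+b+d) \le g(x+b) + g(x+d)$. By Lemma~\ref{lem:levels}, it suffices to prove this with $r_S$ in place of $g$, for each set $S$.

Let $h(T) = f(T) - x(T)$, and let $B, D \supseteq S$ attain the minima in $r_S(x+b)$ and $r_S(x+d)$. Both $B \cap D$ and $B \cup D$ contain $S$. Since $h$ is submodular and $b,d \ge 0$,
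\begin{align*}
  r_S(x) + r_S(x+b+d)
  &\le h(B \cap D) + h(B \cup D) - b(B \cup D) - d(B \cup D)\\
  &\le h(B) - b(B) + h(D) - d(D) \;=\; r_S(x+b) + r_S(x+d). \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:surplus}]
Fix $w$ and let $y$ attain $R(w,x)$. In the integral variant, choose $y$ integral. Write $y^{<i} = (y_1,\dots,y_{i-1},0,\dots,0)$. The amount $y_i$ is available for $i$ at $x + y^{<i} \ge x^i$. By Lemma~\ref{lem:rise} it is also available at $x^i$, and
\begin{equation}\label{eq:cheap}
  \sum_{i=1}^n p_i(y_i \mid x^i)
  \le \sum_{i=1}^n p_i(y_i \mid x + y^{<i})
  = \frac12 \cdot \big(g(x) - g(x+y)\big)
  \le \frac12 \cdot g(x).
\end{equation}
The surplus of $i$ is at least what the amount $y_i$ would yield, so
\[
  \sum_{i=1}^n u_i(x^i,w_i)
  \ge w \cdot y - \sum_{i=1}^n p_i(y_i \mid x^i)
  \ge R(w,x) - \frac12 \cdot g(x).
\]
Taking expectations over $w$, the right side becomes $g(x) - \frac12 \cdot g(x) = \frac12 \cdot g(x)$.
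\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Appendix~\ref{app:blocks} shows that the inequality for block-structured matroids, from which \cite{DuKl13} derives the theorem, is in turn a consequence of it.

\section{Applications in Mechanism Design}\label{sec:md}

As in \cite{DuKl13}, the theorem yields a revenue guarantee by the method of \citet{ChHa10}. Suppose that agent $i$ has a private value $v_i$ per unit of service and quasi-linear utility, and that the service levels must lie in $\Pf$. The values are independent, and $v_i$ has a continuous positive density on an interval $[0,h_i]$. Let $\bar\varphi_i$ be the ironed virtual value function of agent $i$, which is non-decreasing.

We use two results of \citet{My81}. First, if each $z_i$ is non-decreasing in the bid $b_i$, then the payments $b_i z_i(b) - \int_0^{b_i} z_i(t,b_{-i})\,dt$ make truthful bidding dominant and individually rational. Second, an incentive compatible, individually rational mechanism has expected revenue at most $\E[\sum_i \bar\varphi_i(v_i) z_i]$. Equality holds for the payments just given if each $z_i$ depends on $v_i$ only through $\bar\varphi_i(v_i)$.

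\begin{corollary}
Some dominant-strategy incentive compatible mechanism that offers the agents, one after another, a menu of priced amounts earns at least half of the optimal expected revenue.
\end{corollary}

\begin{proof}
Run the algorithm in a fixed order on the weights $w_i = \max\{\bar\varphi_i(v_i),0\}$. The optimal revenue is at most $\OPT$ for these weights. If $a$ and $a'$ are chosen in the same state at weights $w_i < w_i'$, then adding the two optimality conditions gives $(w_i' - w_i)(a' - a) \ge 0$. So $z_i$ is non-decreasing in $v_i$. Moreover $z_i = 0$ when $w_i = 0$, because prices are non-negative. With Myerson's payments the expected revenue is therefore $\E[w \cdot z] \ge \frac12 \cdot \OPT$. An agent's amount and payment depend only on her own bid and the earlier bids, so they can be offered to her as a menu.
\end{proof}

\appendix

\section{Block-Structured Matroids}\label{app:blocks}

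Consider a matroid whose ground set is partitioned into blocks $B_1,\dots,B_n$, such that permuting elements within blocks preserves independence. All elements of $B_i$ have weight $w_i$, and the $w_i$ are independent. The blocks arrive one after another, in an order that may depend on the weights already seen. Theorem~1 of \cite{DuKl13} states that a deterministic online algorithm gets half the expected optimum in this setting.

To recover it, let $f(S)$ be the rank of $\bigcup_{i \in S} B_i$. By the theorem of \citet{Ra42}, a finite family of sets has an independent system of distinct representatives if and only if any $k$ of its members have a union of rank at least $k$. Apply this to the family with $z_i$ copies of each $B_i$. It shows that the integral points of $\Pf$ are exactly the vectors $(|I \cap B_i|)_i$ of independent sets $I$. By symmetry, every set with such a vector is independent. By Lemma~\ref{lem:levels}, the two problems have the same optimum. It therefore suffices to run the integral variant of the algorithm and accept the first $z_i$ elements of each block $B_i$.

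\end{document}
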